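\documentclass{amsproc}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks

\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\rpar}{\mathrm{par}}
\newcommand{\rhyp}{\mathrm{hyp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

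\title{On the Error Term in the Second Moment of $L(1/2,\As(f))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Hilbert cusp forms $f$ of level one and parallel weight $(k,k)$ over an arbitrary real quadratic field $\bfF$ of discriminant $D$. We show that the harmonic second moment of the central Asai values $L(1/2,\As(f))$ differs from an explicit main term, of size $k^2\log^3k$, by
\[
O_{\bfF}\big(k^{5/4}\exp(-2\sqrt{\pi k}\,D^{1/4})\big).
\]
This is the true order of the difference, for which we find an asymptotic formula. The previous error term, obtained by Li and Qi for narrow class number one, was $O_{\bfF,\varepsilon}(k^{3/2+\varepsilon})$. We also evaluate the moment uniformly in $k\geqslant4$ and $D$, and with shifts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\bfF=\BQ(\sqrt D)$ is a real quadratic field of discriminant $D$ and $\SO$ is its ring of integers. Nothing is assumed about the class number. For even $k\geqslant 4$, choose an orthonormal basis $H_k$ of Hecke eigenforms in the space of Hilbert cusp forms over $\bfF$ of weight $(k,k)$, level one, and trivial central character. When the narrow class number $h_{\bfF}^+$ is $1$, this space is $S_k(\mathrm{SL}_2(\SO))$. The Hecke eigenvalues $\lambda_f$ and the harmonic weights $\omega_f$ are normalized in \S\ref{sec: Hilbert}. The $L$-function
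\[
L(s,\As(f))=\zeta(2s)\sum_{n=1}^{\infty}\frac{\lambda_f(n)}{n^{s}}
\]
goes back to Asai \cite{Asai}.

The study of its central values on average began with Luo \cite{Luo}, who used a large sieve inequality to bound their second moment, over those $f$ with cuspidal Asai lift, by $O_{\bfF,\varepsilon}(k^{2+\varepsilon})$. Li and Qi then treated twists by a Maass form \cite{LQ1} and, in \cite[Theorem 1.1]{LQ2}, turned Luo's bound into an asymptotic formula. For $h_{\bfF}^+=1$ and $D\neq8$, their result is stated as
\begin{equation}\label{eq: LQ}
\sum_{f\in H_k}\omega_fL(1/2,\As(f))^2=\big(\sqrt D\,P_3(\log k\sqrt D)+C_D\big)k^2D+O_{\bfF,\varepsilon}(k^{3/2+\varepsilon}),
\end{equation}
with a cubic polynomial $P_3$ and a constant $C_D$.

Our purpose is to find the true size of the error term in this problem. Write $\psi=\Gamma'/\Gamma$ and $\zeta(1+s)=1/s+\gamma-\gamma_1s+\gamma_2s^2/2-\cdots$. Define
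\begin{equation}\label{eq: P}
P(\ell)=\frac13\ell^3+\gamma\ell^2-2\gamma_1\ell+\frac73\zeta(3)-\frac83\gamma^3-8\gamma\gamma_1-3\gamma_2,
\end{equation}
\begin{equation}\label{eq: Pk}
\CP_k=P\bigg(\psi\Big(k-\frac12\Big)+\log\frac{\sqrt D}{16\pi^2}+\gamma\bigg)-\frac16\psi''\Big(k-\frac12\Big),
\end{equation}
and normalize the moment as
\[
\CM_k=\frac1{(k-1)^2D^{3/2}}\sum_{f\in H_k}\omega_fL(1/2,\As(f))^2 .
\]

\begin{theorem}\label{thm: main}
Let $\bfF$ be any real quadratic field, and put $X=2\sqrt{\pi(k-1)}\,D^{1/4}$. As $k\to\infty$,
\begin{equation}\label{eq: main}
\CM_k=\CP_k+(-1)^D\,\frac{2^{19/4}\pi^{3/2}}{X^{3/2}\exp(X)}\bigg\{\cos\Big(X+\frac{3\pi}8\Big)+O_{\bfF}\Big(\frac1{\sqrt k}\Big)\bigg\}.
\end{equation}
\end{theorem}

\begin{coro}
We have
\[
\sum_{f\in H_k}\omega_fL(1/2,\As(f))^2=(k-1)^2D^{3/2}\CP_k+O_{\bfF}\big(k^{5/4}\exp(-2\sqrt{\pi k}\,D^{1/4})\big),
\]
and the same holds with $\Omega_{\pm}$ in place of $O_{\bfF}$.
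\end{coro}

\begin{proof}
We have $X=2\sqrt{\pi k}\,D^{1/4}+o(1)$. As $k$ runs over the even integers, $X$ tends to infinity in steps that tend to zero. So the cosine in \eqref{eq: main} has upper limit $1$ and lower limit $-1$.
\end{proof}

\begin{remark}
Expanding \eqref{eq: P}, one finds that $P(x-\log 16\pi^2+\gamma)$ is the polynomial $P_3(x)$ of \cite{LQ2}. Hence Theorem \ref{thm: main} gives
\[
\sum_{f\in H_k}\omega_fL(1/2,\As(f))^2=D^{3/2}k^2P_3(\log k\sqrt D)-\frac23D^{3/2}k\log^3k+O_{\bfF}(k\log^2k).
\]
In particular, the constant $C_D$ in \eqref{eq: LQ} has to be replaced by $0$. The discrepancy has a simple source. The Fourier frequencies being $\nu/\sqrt D$, the Bessel functions in the Petersson formula of \cite[\S 2.4]{LQ2} should have argument $4\pi\sqrt{\nu_1\nu_2}/(|c|\sqrt D)$. Restoring the factor $\sqrt D$ changes $D^v$ into $\sqrt D$ in \cite[Lemma 3.2]{LQ2}. The two integrals that make up $C_D$ then cancel, as they do in the work of Khan \cite{Khan} on symmetric squares. Our proof does not use the Petersson formula.
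\end{remark}

\begin{remark}
For the first moment of $L(1/2,\mathrm{Sym}^2h)$ over $S_k(\mathrm{SL}_2(\BZ))$, Liu \cite{Liu} and Balkanova and Frolenkov \cite{BF} found secondary terms of relative size about $k^{-1/2}$, and \cite{BF} shows that what remains is exponentially small. Those terms belong to the elliptic elements of orders $2$ and $3$. In our problem a congruence modulo $D$ rules out elliptic terms (Lemma \ref{lem: classes}), which is why the difference $\CM_k-\CP_k$ is smaller than any power of $k$.
\end{remark}

\subsection*{Uniformity in the Discriminant and Shifted Moments}

The field need not be fixed, and the weight need not be large.

\begin{theorem}\label{thm: uniform}
Let $A>0$. For all real quadratic fields and all even $k>A+2$,
\[
\CM_k=\CP_k+O_A\big((k\sqrt D)^{-A}\big).
\]
\end{theorem}

The choice $A=3/2$ is allowed for every $k\geqslant4$. It already saves the square root of the normalizing factor $k^2D^{3/2}$, in both aspects at once. We do not treat $k=2$, where the series \eqref{eq: Bergman} below fails to converge absolutely.

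Both theorems come from a formula for the shifted moment. Put
\[
\rho(\alpha)=\bigg(\frac{\sqrt D}{4\pi^2}\bigg)^{\alpha}\frac{\Gamma(1/2+\alpha)\Gamma(k-1/2+\alpha)}{\Gamma(1/2)\Gamma(k-1/2)},\qquad \tau_\alpha(n)=\sum_{d_1d_2=n}(d_1/d_2)^{\alpha},
\]
\[
\CM_k(\alpha_1,\alpha_2)=\frac{\rho(\alpha_1)\rho(\alpha_2)}{(k-1)^2D^{3/2}}\sum_{f\in H_k}\omega_fL(1/2+\alpha_1,\As(f))L(1/2+\alpha_2,\As(f)).
\]
The recipe of \cite{CFKRS} predicts the main term
\begin{equation}\label{eq: P shifted}
\CP_k(\alpha_1,\alpha_2)=\sum_{a=\pm\alpha_1}\sum_{b=\pm\alpha_2}\rho(a)\rho(b)\zeta(1+2a)\zeta(1+2b)\zeta(1+a+b),
\end{equation}
a sum of four terms, to be read as a limit where the individual terms have poles. To describe the secondary term, define
\begin{equation}\label{eq: W}
W_\alpha(t)=\frac{\Gamma(k-1/2+\alpha)\Gamma(k-1/2-\alpha)}{\Gamma(k-1/2)\Gamma(k)}\,{}_2F_1\Big(\frac12+\alpha,\frac12-\alpha;k;\frac{1-t}2\Big),
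\end{equation}
\begin{equation}\label{eq: Psi}
\Psi^{\pm}(x)=\int_{\mathcal R^{\pm}}\Big(\frac{t-1}{t+1}\Big)^{k-1}W_{\alpha_1}(t)W_{\alpha_2}(t)\exp(\pm ixt)\,\nd t,
\end{equation}
where $\mathcal R^{\pm}$ is the ray $t=1+(1\pm i)r$, $0\leqslant r<\infty$, and
\begin{equation}\label{eq: S}
\CS_k(\alpha_1,\alpha_2)=4\pi\sum_{\pm}\sum_{n=1}^{\infty}\sum_{j=1}^{\infty}(-1)^{Dnj}\tau_{\alpha_1}(n)\tau_{\alpha_2}(n)\Psi^{\pm}(\pi nj\sqrt D).
\end{equation}

\begin{theorem}\label{thm: shifted}
Let $\mathcal A$ be a compact subset of the strip $|\Re\alpha|<1/2$, and let $0<\varepsilon\leqslant1$. For all real quadratic fields, all even $k\geqslant4$, and all $\alpha_1,\alpha_2\in\mathcal A$,
\[
\CM_k(\alpha_1,\alpha_2)=\CP_k(\alpha_1,\alpha_2)+\CS_k(\alpha_1,\alpha_2)+O_{\mathcal A,\varepsilon}\big(k^2\theta^{2+\varepsilon-k}\big),
\]
where
\begin{equation}\label{eq: theta}
\theta=\frac{2+\sqrt{D+4}}4\geqslant\max\bigg\{\frac54,\frac{\sqrt D}4\bigg\}.
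\end{equation}
\end{theorem}

\begin{remark}
The proofs show that Theorems \ref{thm: main} and \ref{thm: uniform} remain true, uniformly for $\alpha_1,\alpha_2\in\mathcal A$, with $\CM_k(\alpha_1,\alpha_2)$ and $\CP_k(\alpha_1,\alpha_2)$ in place of $\CM_k$ and $\CP_k$.
\end{remark}

\subsection*{The Method}

By Asai's integral, the second moment is the integral of the Bergman kernel against two Eisenstein series on $\mathrm{SL}_2(\BZ)\backslash\bfH$. The kernel is a sum over the elements $g$ of a Hilbert modular group, which we sort according to the type of $g'^{-1}g$, where $g'$ is the Galois conjugate. The identity and parabolic types give exactly $\CP_k+\CS_k$, the elliptic type does not occur, and the hyperbolic type is exponentially small.

The idea of integrating a kernel function against an Eisenstein series is Zagier's \cite{Zag1}, and our truncation follows \cite{Zag2}. Sorting by $g'^{-1}g$ is the basic device in the relative trace formula of Jacquet and Lai \cite{JL}. The congruence that we exploit is of the kind found in the intersection numbers of Hirzebruch and Zagier \cite{HZ}.

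\subsection*{Notation}

We put $e(x)=\exp(2\pi ix)$ and $\kappa=k-1$. All shifts $\alpha,\alpha_1,\alpha_2$ lie in the compact set $\mathcal A$. Implied constants may depend on $\mathcal A$ and on any subscripts. They are independent of $k$ and $\bfF$ unless we say otherwise.

\section{Preliminaries}

\subsection{Basic Notation}

We view $\bfF$ inside $\BR$, and write $\beta'$, $N(\beta)$, $\Tr(\beta)$ for the conjugate, norm, and trace of $\beta\in\bfF$. Note that $D\geqslant5$ and that
\begin{equation}\label{eq: different}
\beta-\beta'\in\sqrt D\,\BZ,\qquad \beta\in\SO .
\end{equation}
The totally positive integers and units are denoted by $\SO^+$ and $\RU^+$. By \eqref{eq: different}, every $\epsilon\in\RU^+\smallsetminus\{1\}$ has
\begin{equation}\label{eq: trace unit}
\Tr(\epsilon)\geqslant\sqrt{D+4}\geqslant3 .
\end{equation}
So the cyclic group $\RU^+$ has a generator larger than $2$. We also use $\zeta_{\bfF}(\sigma)\leqslant\zeta(\sigma)^2$ for $\sigma>1$.

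Let $\bfH$ and $\bfH^-$ be the upper and lower half-planes. Points of $\bfH$ are written $z=x+iy$ and $w=u+iv$. The hyperbolic distance is $d(z,w)$, and $\nd\mu(z)=\nd x\,\nd y/y^2$. Let $\Delta=\mathrm{PSL}_2(\BZ)$, let $\Delta_\infty$ be its subgroup of translations, and let $\CF$ be its standard fundamental domain.

\subsection{Hilbert Cusp Forms}\label{sec: Hilbert}

A reference for this subsection is \cite{Shimura}. Our forms live on
\[
\mathrm{PGL}_2(\bfF)\backslash\big((\mathbf C\smallsetminus\BR)^2\times\mathrm{PGL}_2(\mathbf A_{\bfF,\mathrm{fin}})/\mathrm{PGL}_2(\widehat{\SO})\big).
\]
This space has finitely many components. The space of cusp forms is the orthogonal sum of the classical spaces on the components, each with the Petersson product formed from $|y_1y_2|^{k-2}\nd x_1\nd y_1\nd x_2\nd y_2$. We need only the component $G\backslash(\bfH\times\bfH^-)$, where $G\subset\mathrm{PGL}_2(\bfF)$ consists of the classes of the matrices
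\begin{equation}\label{eq: G}
g=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad \det g\ \text{totally positive},\qquad(\det g)=\mathfrak a^2,\quad\mathfrak a=(a,b,c,d).
\end{equation}
If $h_{\bfF}^+=1$, this is the only component and $G=\mathrm{PSL}_2(\SO)$; multiplying the variables by a unit of norm $-1$ then gives the usual model on $\bfH^2$.

If $c=0$ in \eqref{eq: G}, then $(a)=(d)=\mathfrak a$. So the stabilizer $G_\infty$ of $\infty$ consists of the maps
\[
[\epsilon,\beta]:z\mapsto\epsilon z+\beta,\qquad\epsilon\in\RU^+,\ \beta\in\SO .
\]
On $\bfH\times\bfH^-$, each $f\in H_k$ has the expansion
\begin{equation}\label{eq: Fourier}
f(z_1,z_2)=a_f(1)\sum_{\nu\in\SO^+}\lambda_f(\nu)N(\nu)^{\kappa/2}e\Big(\frac{\nu z_1-\nu'z_2}{\sqrt D}\Big),
\end{equation}
where $\lambda_f(\nu)\in\BR$ is the Hecke eigenvalue at the ideal $\nu\SO$. As in \cite{LQ2}, we set
\begin{equation}\label{eq: omega}
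\omega_f=\frac{\Gamma(k)^2D^{k+1}}{(4\pi)^{2k-2}}|a_f(1)|^2 .
\end{equation}

\subsection{Eisenstein Series and Asai's Integral}

Let $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, and let $E_\alpha(z)$ be the continuation of $\xi(1+2\alpha)\sum_{h\in\Delta_\infty\backslash\Delta}(\Im hz)^{1/2+\alpha}$. By \cite[Chapter 3]{Iwaniec}, it is holomorphic for $|\Re\alpha|<1/2$, and $E_\alpha(z)=\sum_{n\in\BZ}E_{\alpha,n}(y)e(nx)$ with
\begin{equation}\label{eq: E Fourier}
E_{\alpha,0}(y)=\sum_{a=\pm\alpha}\xi(1+2a)y^{1/2+a},\qquad E_{\alpha,\pm n}(y)=2\tau_\alpha(n)\sqrt y\,K_\alpha(2\pi ny)
\end{equation}
for $n\geqslant1$. Since $\Im hz\leqslant\max\{y,1/y\}$ for $h\in\Delta$, it follows that on all of $\bfH$
\begin{equation}\label{eq: E bound}
E_\alpha(z)\ll y+1/y,\qquad E_\alpha(z)-E_{\alpha,0}(y)\ll \exp(-y)/y .
\end{equation}
Let $\CF_T=\{z\in\CF:y\leqslant T\}$. By Green's formula, $(\alpha_1^2-\alpha_2^2)\int_{\CF_T}E_{\alpha_1}E_{\alpha_2}\nd\mu$ is the integral of $E_{\alpha_2}\partial_yE_{\alpha_1}-E_{\alpha_1}\partial_yE_{\alpha_2}$ along the top edge of $\CF_T$. If $\alpha_1\alpha_2(\alpha_1^2-\alpha_2^2)\neq0$, this gives the Maass--Selberg relation
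\begin{equation}\label{eq: MS}
\int_{\CF_T}E_{\alpha_1}E_{\alpha_2}\,\nd\mu=\sum_{a=\pm\alpha_1}\sum_{b=\pm\alpha_2}\xi(1+2a)\xi(1+2b)\frac{T^{a+b}}{a+b}+o(1),\qquad T\to\infty .
\end{equation}

The function $\phi_f(z)=y^kf(z,\bar z)$ is $\Delta$-invariant. By \eqref{eq: Fourier}, it decays exponentially as $y\to\infty$, and its constant term is
\[
a_f(1)y^k\sum_{n=1}^\infty\lambda_f(n)n^{\kappa}\exp(-4\pi ny/\sqrt D).
\]
Unfolding for large $\Re\alpha$ and continuing analytically, we obtain Asai's formula
\begin{equation}\label{eq: Asai}
\int_{\CF}\phi_fE_\alpha\,\nd\mu=a_f(1)\bigg(\frac{\sqrt D}{4\pi}\bigg)^{k-1/2}\Gamma\Big(k-\frac12\Big)\rho(\alpha)L(1/2+\alpha,\As(f)).
\end{equation}
As $\lambda_f$ is real, the same holds with $\phi_f$ and $a_f(1)$ replaced by their complex conjugates.

\subsection{The Bergman Kernel}

For a real matrix $g$ of positive determinant, with entries as in \eqref{eq: G}, put
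\begin{equation}\label{eq: Q}
Q_g(z,w)=\frac{2i\sqrt{yv\det g}}{az+b-\bar w(cz+d)},\qquad\text{so that}\quad|Q_g(z,w)|=\frac1{\cosh(d(gz,w)/2)} .
\end{equation}
For $g\in G$ put $B_g=Q_g\overline{Q_{g'}}$. This is defined up to a sign, which is harmless since $k$ is even. The sum $\sum_ff(\cdot)\overline{f(\cdot)}$ does not depend on the orthonormal basis, so on our component it is the reproducing kernel of the cusp forms for $G$. For $k>2$ this kernel is the sum over $G$ of the translates of the weight $k$ Bergman kernel of $\bfH\times\bfH^-$ (see \cite{Shimizu} or \cite[Chapter II]{Freitag}). At the points $(z,\bar z)$ and $(w,\bar w)$ this says that
\begin{equation}\label{eq: Bergman}
\sum_{f\in H_k}\phi_f(z)\overline{\phi_f(w)}=\Big(\frac{\kappa}{4\pi}\Big)^2\CK(z,w),\qquad\CK(z,w)=\sum_{g\in G}B_g(z,w)^k,
\end{equation}
with absolute convergence. For $h_1,h_2\in\Delta$ we have
\begin{equation}\label{eq: invariance}
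B_{h_2^{-1}gh_1}(z,w)^k=B_g(h_1z,h_2w)^k,
\end{equation}
because $Q_g^k$ satisfies this rule up to a factor of modulus one that is independent of $g$.

For $\tau\in\bfH$ we have $(2i/\tau)^k=(4\pi)^k\Gamma(k)^{-1}\int_0^\infty t^{\kappa}e(t\tau)\,\nd t$. Hence
\begin{multline}\label{eq: B integral}
B_{[\epsilon,\beta]}(z,w)^k=\frac{(4\pi)^{2k}(yv)^k}{\Gamma(k)^2}\\
\times\iint_{\BR_+^2}(t_1t_2)^{\kappa}e\big(t_1(\epsilon z+\beta-\bar w)-t_2(\epsilon'\bar z+\beta'-w)\big)\,\nd t_1\nd t_2 .
\end{multline}
The lattice $\SO\subset\BR^2$ has covolume $\sqrt D$ and dual $\SO/\sqrt D$. So Poisson summation gives
\begin{equation}\label{eq: Lipschitz}
\sum_{\beta\in\SO}B_{[\epsilon,\beta]}(z,w)^k=C(yv)^k\sum_{\nu\in\SO^+}N(\nu)^{\kappa}e\bigg(\frac{\nu(\epsilon z-\bar w)-\nu'(\epsilon'\bar z-w)}{\sqrt D}\bigg),
\end{equation}
where
\begin{equation}\label{eq: C}
C=\frac{4\pi}{\Gamma(k)^2}\Big(\frac{4\pi}{\sqrt D}\Big)^{2k-1}.
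\end{equation}

\subsection{Properties of the Function $W_\alpha$}

Let $\Re t\geqslant1$. Formula \cite[6.621.3]{GR}, followed by Pfaff's transformation of ${}_2F_1$, reads
\begin{equation}\label{eq: Laplace}
\int_0^\infty y^{k-3/2}K_\alpha(y)\exp(-ty)\,\nd y=\sqrt{\frac\pi2}\,\Gamma\Big(k-\frac12\Big)\frac{W_\alpha(t)}{(t+1)^{\kappa}} .
\end{equation}
By Euler's integral,
\[
W_\alpha(t)=\frac{\Gamma(k-1/2-\alpha)}{\Gamma(k-1/2)\Gamma(1/2-\alpha)}\int_0^1s^{-1/2-\alpha}(1-s)^{k-3/2+\alpha}\Big(1+\frac{s(t-1)}2\Big)^{-1/2-\alpha}\nd s .
\]
The last factor in the integrand is both $O(1)$ and $1+O(s|t|)$. Evaluating the resulting beta integrals and applying Stirling's formula, we get
\begin{equation}\label{eq: W bound}
W_\alpha(t)\ll\frac1{\sqrt k},\qquad W_\alpha(t)=\frac1{\sqrt\kappa}\bigg(1+O\Big(\frac{|t|}k\Big)\bigg).
\end{equation}

\section{Initial Reductions}

\subsection{Application of the Bergman Kernel}

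Integrate \eqref{eq: Bergman} against $E_{\alpha_1}(z)E_{\alpha_2}(w)$. By \eqref{eq: omega} and \eqref{eq: Asai},
\begin{equation}\label{eq: M integral}
\CM_k(\alpha_1,\alpha_2)=c_k\iint_{\CF^2}\CK(z,w)E_{\alpha_1}(z)E_{\alpha_2}(w)\,\nd\mu(z)\nd\mu(w),
\end{equation}
where the integral converges absolutely and
\begin{equation}\label{eq: ck}
c_k=\frac{\Gamma(k)^2}{4\pi\Gamma(k-1/2)^2}\ll k .
\end{equation}

\subsection{Classification of the Group Elements}

\begin{lem}\label{lem: classes}
Fix representatives for $\Delta_\infty\backslash\Delta$. For $g\in G$, put $\eta=g'^{-1}g$. Exactly one of the following holds.
\begin{itemize}
\item[(1)] $\eta=1$. This happens if and only if $g\in\Delta$.
\item[(2)] $\eta$ is parabolic. This happens if and only if $g=h_2^{-1}[1,\beta]h_1$ with $h_1,h_2\in\Delta_\infty\backslash\Delta$ and $\beta\in\SO\smallsetminus\BZ$, and this expression is unique.
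\item[(3)] $\eta$ is hyperbolic. In this case $|B_g(z,w)|\leqslant1/\theta$ for all $z,w\in\bfH$.
\end{itemize}
\end{lem}

\begin{proof}
In the notation of \eqref{eq: G}, $\eta$ is represented by the matrix
\[
\frac1{N\mathfrak a}\begin{pmatrix}ad'-b'c&bd'-b'd\\a'c-ac'&a'd-bc'\end{pmatrix}=\begin{pmatrix}\sigma&p\sqrt D\\q\sqrt D&\sigma'\end{pmatrix}
\]
of determinant $1$. Since $\mathfrak a\mathfrak a'=(N\mathfrak a)$, we have $\sigma\in\SO$, and $p,q\in\BZ$ by \eqref{eq: different}. The trace $t$ of this matrix therefore satisfies
\[
t^2-4=(\sigma-\sigma')^2+4pqD\in D\BZ .
\]
As $D\geqslant5$, either $t^2=4$ or $t^2\geqslant D+4$. In particular, $\eta$ is never elliptic.

Suppose that $\eta=1$. If we scale $g$ so that one entry is $1$, all entries become rational. If we then scale them to be coprime integers, \eqref{eq: G} forces $\det g=1$. So $g\in\Delta$. The converse is clear.

Suppose that $\eta$ is parabolic, with fixed point $r\in\mathbf P^1(\bfF)$. Since $\eta'=\eta^{-1}$, the point $r$ is rational. So is $gr$, because $gr=g'r=(gr)'$. There are unique representatives $h_1,h_2$ with $h_1r=h_2gr=\infty$. Then $h_2gh_1^{-1}=[\epsilon,\beta]\in G_\infty$, and $h_1\eta h_1^{-1}$ is the map
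\begin{equation}\label{eq: eta affine}
z\mapsto(\epsilon z+\beta-\beta')/\epsilon' .
\end{equation}
This is parabolic exactly when $\epsilon=1$ and $\beta\notin\BZ$. Conversely, for $g$ of the shape in (2), $\eta$ is parabolic with fixed point $r=h_1^{-1}\infty$, and $gr=h_2^{-1}\infty$. This gives the uniqueness.

Suppose that $\eta$ is hyperbolic. Put $d_1=d(gz,w)$ and $d_2=d(g'z,w)$. Then $d_1+d_2\geqslant d(\eta z,z)$, which is at least the translation length $2\operatorname{arcosh}(|t|/2)$ of $\eta$. By \eqref{eq: Q},
\[
\frac1{|B_g(z,w)|}=\cosh\frac{d_1}2\cosh\frac{d_2}2\geqslant\frac12\Big(1+\cosh\frac{d_1+d_2}2\Big)\geqslant\frac{2+|t|}4\geqslant\theta .\qedhere
\]
\end{proof}

\subsection{Reductions}

Write $\CK=\CK^{\rpar}+\CK^{\rhyp}$, where $\CK^{\rpar}$ collects the elements of types (1) and (2), and $\CK^{\rhyp}$ those of type (3). Let $\CM^{\rpar}$ and $\CM^{\rhyp}$ be their contributions to \eqref{eq: M integral}. The next three sections prove the following lemmas.

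\begin{lem}\label{lem: hyp}
The integral $\CM^{\rhyp}$ converges absolutely, and for $0<\varepsilon\leqslant1$ we have $\CM^{\rhyp}\ll_\varepsilon k^2\theta^{2+\varepsilon-k}$.
\end{lem}

\begin{lem}\label{lem: par}
We have $\CM^{\rpar}=\CP_k(\alpha_1,\alpha_2)+\CS_k(\alpha_1,\alpha_2)$.
\end{lem}

\begin{lem}\label{lem: sec}
The series \eqref{eq: S} converges absolutely, uniformly in the shifts. For any integer $2\leqslant J\leqslant\kappa$,
\begin{equation}\label{eq: S uniform}
\CS_k(\alpha_1,\alpha_2)\ll_J(k\sqrt D)^{-J-1}.
\end{equation}
Moreover, with $X$ as in Theorem \ref{thm: main}, as $k\to\infty$,
\begin{equation}\label{eq: S asymp}
\CS_k(\alpha_1,\alpha_2)=(-1)^D\frac{2^{19/4}\pi^{3/2}}{X^{3/2}\exp(X)}\bigg\{\cos\Big(X+\frac{3\pi}8\Big)+O_{\bfF}\Big(\frac1{\sqrt k}\Big)\bigg\}.
\end{equation}
\end{lem}

Theorem \ref{thm: shifted} follows from \eqref{eq: M integral} and Lemmas \ref{lem: hyp} and \ref{lem: par}. The other two theorems are deduced in \S\ref{sec: final}.

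\section{Estimate for the Hyperbolic Terms: Proof of Lemma \ref{lem: hyp}}

On $\CF$ we have $E_\alpha(z)\ll y$. In view of \eqref{eq: ck}, it suffices to show that
\begin{equation}\label{eq: hyp goal}
\iint_{\CF^2}|\CK^{\rhyp}(z,w)|\,yv\,\nd\mu(z)\nd\mu(w)\ll_\varepsilon k\,\theta^{2+\varepsilon-k}.
\end{equation}
In this section $z,w\in\CF$, so $y,v\geqslant\sqrt3/2$.

\subsection{Elements Not Fixing the Cusp}

Let $\mathfrak b$ be a fractional ideal. Two distinct points of $\mathfrak b\subset\BR^2$ differ by an element of absolute norm at least $N\mathfrak b$. So a box with sides $Y_1,Y_2$ parallel to the axes contains at most $1+Y_1Y_2/N\mathfrak b$ points of $\mathfrak b$. Tiling the plane with such boxes, we get, for $p>1$ and real $x_1,x_2$,
\begin{equation}\label{eq: lattice}
\sum_{\beta\in\mathfrak b}\frac{(Y_1Y_2)^p}{|x_1+\beta+iY_1|^p\,|x_2+\beta'+iY_2|^p}\ll_p1+\frac{Y_1Y_2}{N\mathfrak b}.
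\end{equation}

\begin{lem}\label{lem: majorant}
For $\delta>0$ and $z,w\in\CF$,
\[
\sum_{g\in G\smallsetminus G_\infty}|B_g(z,w)|^{2+2\delta}\ll_\delta(yv)^{-\delta}.
\]
\end{lem}

\begin{proof}
A coset $G_\infty g\neq G_\infty$ is determined by $r=-g^{-1}\infty=d/c$. In the notation of \eqref{eq: G}, the ideal $\mathfrak c=c\,\mathfrak a^{-1}$ is integral and $r\in\mathfrak c^{-1}$. Put $y_1=\Im gz$ and $y_2=\Im g'z$. Then
\begin{equation}\label{eq: heights}
\sqrt{y_1y_2}=\frac{y}{N\mathfrak c\,|z+r|\,|z+r'|}\leqslant\frac1y\ll1 .
\end{equation}
For the elements of this coset,
\[
|B_{[\epsilon,\beta]g}(z,w)|=\frac{4v\sqrt{y_1y_2}}{|\epsilon\, gz+\beta-\bar w|\,|\epsilon'g'z+\beta'-\bar w|}.
\]
Let $p=2+2\delta$. Apply \eqref{eq: lattice} with $\mathfrak b=\SO$, $Y_1=v+\epsilon y_1$, and $Y_2=v+y_2/\epsilon$. It shows that the coset contributes
\[
\ll_\delta v^{2-p}(y_1y_2)^{p/2}\sum_{\epsilon\in\RU^+}\Big(1+\frac{\epsilon y_1}v\Big)^{1-p}\Big(1+\frac{y_2}{\epsilon v}\Big)^{1-p}.
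\]
Since $\RU^+$ has a generator larger than $2$, the last sum is
\[
\ll\log\Big(2+\frac{v^2}{y_1y_2}\Big)\ll_\delta\Big(\frac v{\sqrt{y_1y_2}}\Big)^{\delta}.
\]
So the coset contributes $O_\delta\big(v^{-\delta}(y_1y_2)^{1+\delta/2}\big)$. Finally, by \eqref{eq: heights}, and by \eqref{eq: lattice} with $\mathfrak b=\mathfrak c^{-1}$ and $Y_1=Y_2=y$, the sum of $(y_1y_2)^{1+\delta/2}$ over all the cosets is
\[
\ll_\delta\sum_{\mathfrak c\subset\SO}\frac{1+y^2N\mathfrak c}{(yN\mathfrak c)^{2+\delta}}\ll y^{-\delta}\zeta_{\bfF}(1+\delta)\ll_\delta y^{-\delta}.\qedhere
\]
\end{proof}

For $g$ of type (3), Lemma \ref{lem: classes} gives $|B_g|^k\leqslant\theta^{2+\varepsilon-k}|B_g|^{2+\varepsilon}$. By Lemma \ref{lem: majorant} with $\delta=\varepsilon/2$, the elements outside $G_\infty$ contribute $O_\varepsilon(\theta^{2+\varepsilon-k})$ to \eqref{eq: hyp goal}.

\subsection{Elements Fixing the Cusp}

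By \eqref{eq: eta affine}, $[\epsilon,\beta]$ has type (3) exactly when $\epsilon\neq1$. Here we sum over $\beta$ before taking absolute values. By \eqref{eq: Lipschitz}, this part of $\CK^{\rhyp}$ is bounded by
\[
C(yv)^k\sum_{\epsilon\neq1}\sum_{\nu\in\SO^+}N(\nu)^{\kappa}\exp\Big(-\frac{2\pi}{\sqrt D}\big(y\Tr(\epsilon\nu)+v\Tr(\nu)\big)\Big).
\]
In \eqref{eq: hyp goal}, use $yv\ll(yv)^{3/2}$ and extend the integration to all $y,v>0$. Put $q(\nu)=2\sqrt{N(\nu)}/\Tr(\nu)$. By \eqref{eq: C}, the contribution is
\begin{equation}\label{eq: cusp part}
\ll\frac{\Gamma(k+1/2)^2}{\Gamma(k)^2}\,D\sum_{\epsilon\neq1}\sum_{\nu\in\SO^+}\frac{(q(\nu)q(\epsilon\nu))^{k+1/2}}{N(\nu)^{3/2}}.
\end{equation}
By \eqref{eq: trace unit},
\[
\Tr(\nu)\Tr(\epsilon\nu)=\Tr(\epsilon\nu^2)+N(\nu)\Tr(\epsilon)\geqslant(2+\Tr(\epsilon))N(\nu)\geqslant4\theta N(\nu),
\]
so $q(\nu)q(\epsilon\nu)\leqslant1/\theta$. Also $1/q(\epsilon\nu)=\cosh\big(\log\epsilon+\frac12\log(\nu/\nu')\big)$, whence $\sum_{\epsilon\in\RU^+}q(\epsilon\nu)^{1/2}\ll1$. Thus \eqref{eq: cusp part} is
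\[
\ll kD\theta^{-k}\sum_{\nu\in\SO^+/\RU^+}\frac1{N(\nu)^{3/2}}\bigg(\sum_{\epsilon\in\RU^+}q(\epsilon\nu)^{1/2}\bigg)^2\ll kD\theta^{-k}\ll k\theta^{2-k}.
\]
This completes the proof of \eqref{eq: hyp goal}.

\section{Evaluation of the Parabolic Terms: Proof of Lemma \ref{lem: par}}

In this section, implied constants may depend on $k$, $\bfF$, and the shifts. By \eqref{eq: hyp goal} and the decay of $\CK$, the function $\CK^{\rpar}(z,w)\,yv$ is integrable on $\CF^2$. So $\CM^{\rpar}$ is holomorphic in the shifts. The same is true of $\CS_k(\alpha_1,\alpha_2)$ by Lemma \ref{lem: sec}, whose proof is independent of this section. We may therefore assume that $\alpha_1\alpha_2(\alpha_1^2-\alpha_2^2)\neq0$.

\subsection{Truncation and Unfolding}

By Lemma \ref{lem: classes} and \eqref{eq: invariance},
\begin{equation}\label{eq: Kpar}
\CK^{\rpar}(z,w)=\sum_{h\in\Delta}B_1(z,hw)^k+\sum_{h_1,h_2\in\Delta_\infty\backslash\Delta}\Phi(h_1z,h_2w),
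\end{equation}
where
\[
\Phi(z,w)=\sum_{\beta\in\SO\smallsetminus\BZ}B_{[1,\beta]}(z,w)^k=\sum_{n\in\BZ}\Phi_n(y,v)e(n(x-u)).
\]
The two sums in \eqref{eq: Kpar} cannot be integrated separately over $\CF^2$. We integrate them over $z\in\CF_T$ and $w\in\CF$, and let $T\to\infty$ at the end.

The function $B_1(z,w)^k=\cosh(d(z,w)/2)^{-2k}$ is a point-pair invariant. It acts on Laplace eigenfunctions by a scalar that depends only on the eigenvalue \cite[\S 1.8]{Iwaniec}. So there is a number $\Lambda$ such that
\begin{equation}\label{eq: Selberg}
\int_{\bfH}B_1(z,w)^kV(w)\,\nd\mu(w)=\Lambda V(z)
\end{equation}
for each of $V(w)=E_{\alpha_2}(w)$ and $V(w)=v^{1/2\pm\alpha_2}$. These integrals converge absolutely, since $V(w)\ll v+1/v$ and $k\geqslant4$. The first sum in \eqref{eq: Kpar} thus contributes $\Lambda$ times \eqref{eq: MS}. We shall not need the value of $\Lambda$.

For the second sum, put $Y=y+v$. The non-zero classes of $\SO/\BZ$ are represented by $\beta_j=j(D+\sqrt D)/2$ with $j\neq0$. Hence
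\begin{equation}\label{eq: Phi bound}
\begin{split}
\int_0^1|\Phi(z,w)|\,\nd u&\leqslant\sum_{j\neq0}\int_{\BR}\frac{(4yv)^k\,\nd s}{|s+iY|^k\,|s+j\sqrt D+iY|^k}\\
&\ll\sum_{j\neq0}\frac{(yv)^k}{Y^{\kappa}(Y+|j|)^k}\ll\frac{(yv)^k}{Y^{\kappa}(1+Y)^{\kappa}},
\end{split}
\end{equation}
because one of $|s|$ and $|s+j\sqrt D|$ is at least $|j|$. Treating $v\leqslant1$ and $v>1$ separately, we deduce that
\begin{equation}\label{eq: Phi int}
\int_0^\infty\!\!\int_0^1|\Phi(z,w)|\Big(v+\frac1v\Big)\nd\mu(w)\ll y^{k-1}+y^k .
\end{equation}
By \eqref{eq: E bound} and $k\geqslant4$, the function $\Phi(z,w)E_{\alpha_1}(z)E_{\alpha_2}(w)$ is therefore absolutely integrable on the part $y\leqslant T$ of $(\Delta_\infty\backslash\bfH)^2$.

For $T>1$, the union of the $\Delta$-translates of $\CF_T$ contains $\{1/T\leqslant y\leqslant T\}$ and is contained in $\{y\leqslant T\}$. We may thus unfold in both variables, and then replace this union by $\{y\leqslant T\}$ with an error $o(1)$. After integrating over $x$ and $u$, we find that the second sum in \eqref{eq: Kpar} contributes
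\begin{equation}\label{eq: unfolded}
\int_0^T\!\!\int_0^\infty\sum_{n\in\BZ}\Phi_n(y,v)E_{\alpha_1,n}(y)E_{\alpha_2,n}(v)\frac{\nd v\,\nd y}{v^2y^2}+o(1).
\end{equation}

\subsection{The Zero Frequency}

Add and subtract the terms $\beta\in\BZ$ in $\Phi$, and apply \eqref{eq: Lipschitz} with $\epsilon=1$. Only rational $\nu=l$ contribute to the zero frequency, so
\[
\Phi_0(y,v)=C(yv)^k\sum_{l=1}^\infty l^{2\kappa}\exp(-4\pi lY/\sqrt D)-\int_{\BR}B_1(z,w)^k\,\nd u .
\]
For $b=\pm\alpha_2$, it follows from \eqref{eq: Selberg} that
\[
\varphi_b(y):=\int_0^\infty\Phi_0(y,v)v^{b-3/2}\,\nd v=\vartheta_b(y)-\Lambda y^{1/2+b},
\]
where
\[
\vartheta_b(y)=C\,\Gamma\Big(k-\frac12+b\Big)\bigg(\frac{\sqrt D}{4\pi}\bigg)^{k-1/2+b}y^k\sum_{l=1}^\infty l^{k-3/2-b}\exp(-4\pi ly/\sqrt D).
\]
The function $\vartheta_b$ decays exponentially at infinity, while $\varphi_b(y)\ll y^{k-1}$ for $y\leqslant1$ by \eqref{eq: Phi int}.

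Now add $\Lambda$ times \eqref{eq: MS} to the term $n=0$ of \eqref{eq: unfolded}. The coefficient of $\xi(1+2a)\xi(1+2b)$ is
\[
\Lambda\frac{T^{a+b}}{a+b}+\int_0^T\varphi_b(y)y^{a-3/2}\,\nd y,
\]
which tends, as $T\to\infty$, to
\begin{equation}\label{eq: limit}
\frac{\Lambda}{a+b}+\int_0^1\varphi_b(y)y^{a-3/2}\,\nd y+\int_1^\infty\vartheta_b(y)y^{a-3/2}\,\nd y .
\end{equation}
For fixed $b$, this is meromorphic in the half-plane $\Re a>-1/2$. When $\Re(a+b)>0$ it equals $\int_0^\infty\vartheta_b(y)y^{a-3/2}\nd y$, which by \eqref{eq: C} is
\[
\frac{4\pi}{\Gamma(k)^2}\Gamma\Big(k-\frac12+a\Big)\Gamma\Big(k-\frac12+b\Big)\bigg(\frac{\sqrt D}{4\pi}\bigg)^{a+b}\zeta(1+a+b).
\]
By analytic continuation, this is the value of \eqref{eq: limit} in all four cases. Since
\[
\xi(1+2a)\bigg(\frac{\sqrt D}{4\pi}\bigg)^{a}\frac{\Gamma(k-1/2+a)}{\Gamma(k-1/2)}=\rho(a)\zeta(1+2a),
\]
multiplying by $c_k\,\xi(1+2a)\xi(1+2b)$ and summing over $a,b$ gives exactly $\CP_k(\alpha_1,\alpha_2)$.

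\subsection{The Non-zero Frequencies}

By Cauchy--Schwarz, Parseval, and \eqref{eq: E bound},
\[
\sum_{n\neq0}|E_{\alpha_1,n}(y)E_{\alpha_2,n}(v)|\ll\frac{\exp(-Y)}{yv}.
\]
Together with \eqref{eq: Phi bound}, this bounds the part $n\neq0$ of the integrand in \eqref{eq: unfolded} by $O((yv)^{k-3}Y^{1-k}\exp(-Y))$, which is integrable on $\BR_+^2$ for $k\geqslant4$. So we may let $T\to\infty$ and treat each $n$ separately.

For $\epsilon=1$ and $\beta=\beta_j$, the argument of $e(\cdot)$ in \eqref{eq: B integral} is
\[
(t_1-t_2)(x-u+jD/2)+(t_1+t_2)(j\sqrt D/2+iY).
\]
The class $\beta_j+\BZ$ contributes to $\Phi_n$ the Fourier transform of \eqref{eq: B integral} in $x-u$, evaluated at $n$. By Fourier inversion, this amounts to setting $t_1-t_2=n$. Writing $t_1+t_2=|n|t$, we get
\begin{multline*}
\Phi_n(y,v)=\frac{2(2\pi)^{2k}|n|^{2k-1}(yv)^k}{\Gamma(k)^2}\\
\times\sum_{j\neq0}(-1)^{Dnj}\int_1^\infty(t^2-1)^{\kappa}\exp\big(-2\pi|n|Yt+i\pi|n|j\sqrt D\,t\big)\,\nd t .
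\end{multline*}
Rotate the contour to $\mathcal R^{\pm}$, where $\pm$ is the sign of $j$. The $t$-integral of the absolute value is then $O(|j|^{-k})$, uniformly in $Y$. So we may integrate over $y$ and $v$ first. By \eqref{eq: E Fourier} and \eqref{eq: Laplace},
\[
\int_0^\infty y^{k-2}E_{\alpha,n}(y)\exp(-2\pi|n|yt)\,\nd y=\frac{\sqrt{2\pi}\,\Gamma(k-1/2)\tau_\alpha(|n|)}{(2\pi|n|)^{k-1/2}}\cdot\frac{W_\alpha(t)}{(t+1)^{\kappa}} .
\]
After multiplication by $c_k$, the pair $(n,j)$ thus contributes
\[
2\pi(-1)^{Dnj}\tau_{\alpha_1}(|n|)\tau_{\alpha_2}(|n|)\Psi^{\pm}(\pi|nj|\sqrt D).
\]
The sum over all non-zero $n$ and $j$ is $\CS_k(\alpha_1,\alpha_2)$. This proves Lemma \ref{lem: par}.

\section{Asymptotic for the Secondary Term: Proof of Lemma \ref{lem: sec}}

Put $x=\pi\sqrt D$, so that $X=2\sqrt{\kappa x}$. Grouping the terms of \eqref{eq: S} by $m=nj$, we have
\[
\CS_k(\alpha_1,\alpha_2)=4\pi\sum_{\pm}\sum_{m=1}^\infty(-1)^{Dm}c(m)\Psi^{\pm}(mx),\qquad c(m)=\sum_{n|m}\tau_{\alpha_1}(n)\tau_{\alpha_2}(n).
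\]
Here $c(1)=1$, and $c(m)\ll m$ because $\mathcal A$ is a compact subset of $|\Re\alpha|<1/2$.

\subsection{Uniform Bounds}

For $t=1+(1\pm i)r$ we have $|t-1|^2=2r^2$ and $|t+1|^2>2(1+r)^2$. Thus
\begin{equation}\label{eq: ray}
\Big|\frac{t-1}{t+1}\Big|\leqslant\frac r{1+r}\leqslant\exp\Big(-\frac1{1+r}\Big),\qquad|\exp(\pm imxt)|=\exp(-mxr).
\end{equation}
Let $M=1$ or $2$. For $s>0$ we have $\sum_{m\geqslant M}m\exp(-ms)\ll(1+1/s)^2\exp(-Ms)$. So by \eqref{eq: W bound}, the absolute values of the terms with $m\geqslant M$ add up to
\begin{equation}\label{eq: tail}
\ll\frac1k\int_0^\infty\Big(\frac r{1+r}\Big)^{\kappa}\Big(1+\frac1{xr}\Big)^2\exp(-Mxr)\,\nd r .
\end{equation}
For $2\leqslant J\leqslant\kappa$ we have $(1+1/r)^{\kappa}\geqslant\binom{\kappa}{J}r^{-J}\geqslant(\kappa/(Jr))^J$. Inserting this into \eqref{eq: tail} with $M=1$ gives the convergence and \eqref{eq: S uniform}.

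From now on $\bfF$ is fixed, $k$ is large, and implied constants may depend on $\bfF$. For $M=2$, the integrand in \eqref{eq: tail} is at most $\exp(-(\kappa-2)/(1+r)-2xr)$, since $x>1$. Moreover,
\[
\frac{\kappa-2}{1+r}+\frac32x(1+r)\geqslant\sqrt{6(\kappa-2)x}\geqslant\frac65X .
\]
Hence
\begin{equation}\label{eq: first term}
\CS_k(\alpha_1,\alpha_2)=4\pi(-1)^D\big(\Psi^+(x)+\Psi^-(x)\big)+O(\exp(-6X/5)).
\end{equation}

\subsection{The Leading Term}

We compare the integrand of $\Psi^+(x)$ with
\[
I(t)=\kappa^{-1}\exp(-2\kappa/t+ixt).
\]
On $\mathcal R^+$ write $1+r=s\sqrt{\kappa/x}$. We have $\Re(2/t)\geqslant1/(1+r)$. By this, \eqref{eq: W bound}, and \eqref{eq: ray}, both integrands are
\begin{equation}\label{eq: common bound}
\ll\frac1\kappa\exp\Big(-\frac X2\Big(s+\frac1s\Big)\Big).
\end{equation}
So the range $s\notin[1/2,2]$ contributes $O(\exp(-5X/4))$ to either integral. For $s\in[1/2,2]$ we have $|t|\asymp\sqrt k$, and therefore
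\[
\kappa\log\frac{t-1}{t+1}=-\frac{2\kappa}t+O\Big(\frac1{\sqrt k}\Big),\qquad W_{\alpha_1}(t)W_{\alpha_2}(t)=\frac1\kappa\Big(1+O\Big(\frac1{\sqrt k}\Big)\Big).
\]
On this range the two integrands agree up to a factor $1+O(1/\sqrt k)$. The integral of \eqref{eq: common bound} with respect to $r$ is $O(X^{-3/2}\exp(-X))$, and $X\asymp\sqrt k$. We conclude that
\[
\Psi^+(x)=\int_{\mathcal R^+}I(t)\,\nd t+O\big(X^{-5/2}\exp(-X)\big).
\]

Attach the segment $[0,1]$ to the contour, at a cost of $O(\exp(-2\kappa))$. By Cauchy's theorem we may then move the contour to the ray $t=(1+i)s\sqrt{\kappa/x}$, $s>0$. The integral becomes
\[
\frac{1+i}{\sqrt{\kappa x}}\int_0^\infty\exp\Big(-\frac{(1-i)X}2\Big(s+\frac1s\Big)\Big)\nd s=\frac{4(1+i)}XK_1\big((1-i)X\big).
\]
Since $K_1(Z)=\sqrt{\pi/(2Z)}\exp(-Z)(1+O(1/|Z|))$ for large $Z$ with $\Re Z>0$, we arrive at
\[
\Psi^+(x)=\frac{2^{7/4}\sqrt\pi}{X^{3/2}\exp(X)}\bigg\{\exp\Big(iX+\frac{3\pi i}8\Big)+O\Big(\frac1{\sqrt k}\Big)\bigg\}.
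\]
The same argument applies to $\Psi^-(x)$ with $i$ replaced by $-i$. Now \eqref{eq: S asymp} follows from \eqref{eq: first term}.

\section{Proof of Theorems \ref{thm: main} and \ref{thm: uniform}}\label{sec: final}

\begin{lem}\label{lem: centre}
We have $\CP_k(0,0)=\CP_k$.
\end{lem}

\begin{proof}
Write
\[
R(a)=2a\rho(a)\zeta(1+2a)=\sum_{j\geqslant0}r_ja^j=\exp(\ell_1a+\ell_2a^2+\ell_3a^3+\cdots).
\]
From $\psi(1/2)=-\gamma-\log4$ and $\psi''(1/2)=-14\zeta(3)$, we find
\begin{align*}
\ell_1&=\psi\Big(k-\frac12\Big)+\log\frac{\sqrt D}{16\pi^2}+\gamma,\\
\ell_3&=\frac83\gamma^3+8\gamma\gamma_1+4\gamma_2-\frac73\zeta(3)+\frac16\psi''\Big(k-\frac12\Big).
\end{align*}
The summand in \eqref{eq: P shifted} is $R(a)R(b)\zeta(1+a+b)/(4ab)$. Expand it into homogeneous terms in $(a,b)$, and sum over the four signs. The terms of odd degree cancel, and so does the term $(r_1+\gamma)/(4ab)$ of degree $-2$. The term of degree $0$ is $1/(4ab)$ times
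\[
r_3(a^2-ab+b^2)+r_1r_2ab+\gamma(r_2a^2+r_1^2ab+r_2b^2)+\Big(\frac{\gamma_2}2-\gamma_1r_1\Big)(a+b)^2,
\]
and the sum over signs extracts the coefficient of $ab$ in this form. As $r_1=\ell_1$ and $r_1r_2-r_3=\ell_1^3/3-\ell_3$, we obtain
\[
\CP_k(0,0)=\frac13\ell_1^3+\gamma\ell_1^2-2\gamma_1\ell_1+\gamma_2-\ell_3,
\]
which is \eqref{eq: Pk}.
\end{proof}

By Theorem \ref{thm: shifted} and Lemma \ref{lem: centre},
\begin{equation}\label{eq: centre}
\CM_k=\CP_k+\CS_k(0,0)+O_\varepsilon(k^2\theta^{2+\varepsilon-k}).
\end{equation}
With $\varepsilon=1$ the error is $O(k^2(4/5)^k)$. For fixed $\bfF$ this is absorbed by the error in \eqref{eq: S asymp}, and Theorem \ref{thm: main} follows.

For Theorem \ref{thm: uniform}, take $J=\lfloor A\rfloor+2$ and $\varepsilon=J-1-A\in(0,1]$. The hypothesis $k>A+2$ gives $J\leqslant\kappa$. Thus $\CS_k(0,0)\ll_A(k\sqrt D)^{-A}$ by \eqref{eq: S uniform}. By \eqref{eq: theta}, the error in \eqref{eq: centre} is
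\[
\ll_Ak^2\theta^{-A}\theta^{J-\kappa}\leqslant k^2(4/\sqrt D)^{A}(4/5)^{\kappa-J}\ll_A(k\sqrt D)^{-A}.
\]
This proves Theorem \ref{thm: uniform}.

\end{document}
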